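# ISOTROPY INDEXES OF GENERIC SPIN TORSORS;

Claude

*Autonomous unpublished manuscript*

## Divided Powers of the Spinor Class

**Contents**

Introduction

1. Generic Grassmannians and their Gysin maps.
2. Divided powers of the first Chern class; decomposable sets.
3. Weyl invariants and powers of the spinor class.
4. Main results in the stable range.
5. The case of $n$ close to $2^e\sqrt2$.
6. The case of $n$ just below $2^e$.

References

## Introduction

We study the degrees of the field extensions needed to give a prescribed Witt index to a quadratic form with trivial discriminant and Clifford invariant.

Let $E$ be a generic torsor under the split group $\mathrm{Spin}(d)$ over an arbitrary field, that is, the generic fibre of $GL_k\to GL_k/\mathrm{Spin}(d)$. There are two cases:

1. odd: $d=2n+1$;
2. even: $d=2n+2$.

For $1\le m\le n$, let $X_m$ be the variety of totally isotropic $m$-planes of the quadratic form attached to $E$. Its index, the g.c.d. of the degrees of its closed points, is a power $2^{i(d,m)}$. This is the best bound valid for all $\mathrm{Spin}(d)$-torsors, and every flag variety of $E$ has the same index as some $X_m$. Put
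$$N=n(n+1)/2,\qquad l=n-m .$$

The exponent $t=t(n)=i(d,n)$ of the torsion index was found by Totaro [T, Theorem 0.1]. It equals $n-\lfloor\log_2(N+1)\rfloor$, unless $n=2^e+b$ with $b\ge0$ and $2b-t(b)\le e-3$, where $t(0)=0$. In that case it is greater by 1. We call these $n=8,16,32,33,64,65,\dots$ *irregular*.

Our subject is the problem of finding $i(d,m)$ for $m<n$. The central formula is
$$i(d,m)=m-\Big\lfloor\log_2\Big(\frac N{2^l}+1\Big)\Big\rfloor .\tag{$*$}$$
We prove the following.

$1^\circ$ *For every $d$, formula $(*)$ holds in the stable range $2^l>2m(l+1)$* (Theorem 4.1).

$2^\circ$ *For every $d\ge35$, the subcritical exponent $i(d,t-1)$ equals $t-2$ if $n$ is irregular, and $t-1$ otherwise* (Corollary 4.2).

$3^\circ$ *For all but $O(\log^2X)$ of the dimensions $d\le X$, formula $(*)$ holds for all $m$* (Theorem 4.3). The excluded dimensions are explicit. In each of them $n$ is within $O(e)$ of $2^e\sqrt2$ or of $2^e$, for some $e$.

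$4^\circ$ *Near $2^e\sqrt2$, formula $(*)$ fails infinitely often. There we determine $i(d,m)$ for all but $O((\log\log d)^2)$ values of $m$* (Theorem 5.4). In particular, in infinitely many dimensions the anisotropic part can be reduced to bounded dimension by an extension whose degree is not divisible by the torsion index.

$5^\circ$ *Just below $2^e$ this does not happen: $i(d,m)=t$ for $3l\le e-4$* (Theorem 6.1).

Thus the problem is solved completely outside a very thin set of dimensions. Inside that set some exponents beyond the stable range remain undetermined.

The method is to express degrees of zero-cycles through the Gysin maps of orthogonal flag bundles. Everything then depends on the powers of the top Chern class $\tau$ of the spinor bundle. We show that $2\tau$ has divided powers in the ring generated by the Chern roots. In the stable range these agree modulo 2 with components of a renormalized Chern character, which can be computed. Outside the stable range we construct explicit multiples of the divided powers and evaluate those.

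Sections 1–3 set up this calculus. Section 4 proves $1^\circ$–$3^\circ$, and Sections 5 and 6 treat the excluded dimensions.

**Background.** Devyatov, Karpenko and Merkurjev [D-K-M] found the index for most pairs $(d,m)$. Karpenko and Merkurjev [K-M] gave a lower bound which is usually exact and always within 1 of the truth. Karpenko [K1], [K2] reduced each individual case to a finite computation. In [K3] he found the critical exponent $i(d,t)$ for most $d$ and gave a method for estimating the following ones. In [K4] he discovered the first dimension with $i(d,t-1)=t-2$, namely $d=33$.

For typical $n$ the dimension bound of Remark 3.4 is already sharp. The point of Theorem 4.1 is that the true threshold is $N$ rather than $\dim X_m$, without exceptions in the stable range. The use of Weyl invariants and of $\tau$ comes from [B-W], [D-K-M], [K-M] and [K1]. Decomposable sets, and the relevance of approximations to $\sqrt2$, come from [T]. The Gysin formulas are those of [D] and [P-R].

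**Conventions.** We write $\sigma(k)$ for the sum of the binary digits of $k$, $[a,b]$ for an interval of integers, and $\Sigma R$ for the sum of the elements of $R$. Complete symmetric polynomials are denoted $h_k$, and $h_k=0$ for $k<0$. We put $\nu=\lfloor d/2\rfloor$ and $L=[m+1,\nu]$. For a set $S$ of indices, $x_S=\prod_{i\in S}x_i$ and $x(S)=\sum_{i\in S}x_i$.

Over $\mathbb F_2$ we use the series
$$g(x)=\sum_{a\ge0}x^{2^a},\qquad f(x)=g(x)/x .$$
The series $g$ is additive, $g(1+g)=x$, and $f(x)=(1+g(x))^{-1}=1+xf(x^2)$.

## 1. Generic Grassmannians and their Gysin maps

The exponent $i(d,m)$ is nondecreasing in $m$. Moreover,
$$i(2n+2,m)\le i(2n+1,m).\tag{1.1}$$
Indeed, a nondegenerate subform of codimension one has split even Clifford algebra, so it is similar to the form of a $\mathrm{Spin}(2n+1)$-torsor. Upper bounds therefore need proof only for odd $d$. We also record that
$$\dim X_m=m(d-2m)+m(m-1)/2\le N+m(l+1).\tag{1.2}$$

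The characters of a split maximal torus of $G=\mathrm{Spin}(d)$ are generated by $x_1,\dots,x_\nu$ and $z=\frac12\sum x_i$. Let $\mathcal F$ be the variety of Borel subgroups. The ring $H=CH(\mathcal F)\otimes\mathbb Q$ is the quotient of $\mathbb Q[x_1,\dots,x_\nu]$ by the Weyl invariants of positive degree. Let $\mathcal C\subset H$ be the $\mathbb Z_{(2)}$-algebra generated by the $x_i$.

Let $Y=G/P$ parametrize isotropic flags $U_1\subset\dots\subset U_m$, and let $\pi:\mathcal F\to Y$ be the projection. The Weyl group $W$ of $P$ has type $B_l$ or $D_{l+1}$. It fixes $x_1,\dots,x_m$ and acts on $\mathbf x=(x_i)_{i\in L}$ by permutations and by sign changes on the sets $S\in\mathcal S$. Here $\mathcal S$ consists of all subsets of $L$ for odd $d$, and of those of even size for even $d$. In both cases $|\mathcal S|=2^l$. The sign change on $S$ sends $z$ to $z-x(S)$.

The variety $E/P$ is a flag bundle over $X_m$, so it has the same index. Call a class on $Y$ *rational* if it comes from $E/P$. The map $CH(BP)\to CH(E/P)$ is surjective, because $E/P$ is the generic fibre of $GL_k/P\to GL_k/G$ and $GL_k$ is open in a representation of $P$. Hence every rational class is represented by a $W$-invariant integral polynomial in $z$ and the $x_i$.

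Conversely, Chern classes of representations of $P$ are rational. This applies to $x_1,\dots,x_m$, to the integral symmetric polynomials in $(x_i^2)_{i\in L}$, and to the *spinor class*
$$\tau=\prod_{S\in\mathcal S}\big(z-x(S)\big).$$
The last class is pulled back from the Grassmannian, so $\tau^j=0$ in $H$ if $2^lj>\dim X_m$.

Put $\rho=(2n-1,\dots,3,1)$ for odd $d$ and $\rho=(2n,\dots,2,0)$ for even $d$. Define a linear form by letting $\langle x^\alpha\rangle$ be the sign of the permutation taking $\alpha$ to $\rho$, and $0$ if there is none.

**Lemma 1.1.** *The degree map of $\mathcal F$ is $\pm2^n\langle\ \rangle$. There is a monomial $\mu$ with $\pi_*\mu=\pm2^l$. For odd $d$, the class $2^{-l}\pi_*(x^\beta)$ is rational for every monomial $x^\beta$.*

*Proof.* The Gysin map is antisymmetrization over the Weyl group, followed by division by the product of the positive roots ([D], [P-R, Section 5]).

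In type $B_l$, summing over the sign changes multiplies a monomial in $\mathbf x$ by $2^l$ if all its exponents are odd, and kills it otherwise. What remains is a quotient of alternants in the $x_i^2$, hence an integral symmetric polynomial in them. In type $D_{l+1}$, the sum multiplies a monomial by $2^l$ if all its exponents have the same parity, and kills it otherwise.

Take $\mu=\prod_{i\in L}x_i^{\rho_i}$. The same computation for the whole Weyl group gives the first assertion. ∎

Let $\overline{\mathcal C}$ be the quotient of $\mathcal C$ by the ideal of all $a$ with $\langle a\,\mathcal C\rangle\subset2\mathbb Z_{(2)}$. For odd $d$, setting $x_n=0$ maps $\overline{\mathcal C}$ to the corresponding ring for $n-1$. This follows from $\langle a\,x_n^{2n-1}\rangle_n=\pm\langle a|_{x_n=0}\rangle_{n-1}$.

**Lemma 1.2.** *Let $|S|=s$, and let $a$ be a homogeneous symmetric polynomial in $(x_i^2)_{i\in S}$. In $H$ we have $a=0$ if $\deg a>2s(\nu-s)$, and $x_Sa=0$ if $\deg(x_Sa)>s(2n+1-2s)$.*

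*Proof.* If the class is nonzero, it pairs nontrivially with some $x^\beta$. By symmetry the $\beta_i$, $i\in S$, are distinct. They have a common parity, dictated by $\rho$. Their sum is therefore at least $s(s-1)$ if they are even, and at least $s^2$ if they are odd. The $s$ largest entries of $\rho$ have sum $s(2n-s)$ for odd $d$ and $s(2n+1-s)$ for even $d$. Subtraction gives the bounds. ∎

Note that $s(2n+1-2s)\le N$ for every integer $s$.

## 2. Divided powers of the first Chern class; decomposable sets

A *block* is a set of one or two positive integers whose sum is a power of 2. The elements of a block have the same 2-adic valuation. A finite set is *decomposable* if it is a disjoint union of blocks. The decomposition is unique, since the largest element determines its own block.

**Lemma 2.1.** *The set $[1,n]$ is decomposable. If $Q\ge n$ is a power of 2, every multiple of $Q$ in $[0,N]$ is the sum of a decomposable subset of $[1,n]$.*

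*Proof.* Let $Q'$ be the least power of 2 exceeding $n$. The interval $[Q'-n,n]$ consists of $\{Q'/2\}$ and pairs with sum $Q'$, and the first assertion follows by induction.

All block sums in $[1,n]$ divide $Q$. Add them in decreasing order. Each partial sum is divisible by the next summand, so no multiple of $Q$ is skipped. ∎

Let $q_k\in\mathcal C$ be the $k$-th elementary symmetric polynomial in $x_1,\dots,x_\nu$. It vanishes for $k<0$ and for $k>n$. Put $q_R=\prod_{k\in R}q_k$ and
$$\gamma_k=(2z)^k/k!=q_1^k/k!,\qquad \gamma=\sum_k\gamma_k .$$
The first formula below is a version of Totaro's calculation in [T, Sections 4 and 5].

**Proposition 2.2.** *The $\gamma_k$ lie in $\mathcal C$, and in $\overline{\mathcal C}$ we have*
$$\gamma=\sum_{\substack{R\subset[1,n]\\ R\text{ decomposable}}}q_R=\prod_{i=1}^\nu f(x_i).$$

*Proof.* The relation $\prod(1-x_i^2u^2)=1$ gives $q_k^2=2\sum_{0\le j<k}\pm q_jq_{2k-j}$. So the augmentation ideal of $\mathbb Z_{(2)}[q_1,\dots,q_n]$ is closed under $y\mapsto y^2/2$, and hence under all divided powers.

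Put $p_a=\sum_{0\le j<2^a/2}q_jq_{2^a-j}$. Modulo 2 we have
$$\exp(y)=(1+y)\exp(y^2/2),\qquad q_{2^a}^2/2=p_{a+1},\qquad \exp(q_jq_k)=1+q_jq_k\quad(j,k>0).$$
Therefore
$$\exp(p_a)=\exp(p_{a+1})\,(1+q_{2^a})\prod_{0<j<2^a/2}(1+q_jq_{2^a-j}).$$
Start from $p_0=q_1$ and iterate. Since $q_k^2\equiv0$ and decompositions are unique, we get the first formula.

The series $\tilde g(x)=(1-\exp(-2x))/2$ has coefficients in $\mathbb Z_{(2)}$ and reduces to $g$. Since $\prod\cosh x_i=1$ in $H$,
$$\gamma=\prod\frac{\exp x_i}{\cosh x_i}=\prod\big(1-\tilde g(x_i)\big)^{-1}.$$
This gives the second formula. ∎

**Corollary 2.3.** *Let $d$ be odd, $\delta=(n-1,\dots,1,0)$, and $[1,n]=R\sqcup T$. Then*
$$\langle q_{k_1}\cdots q_{k_r}\,\gamma\,q_T\,x^\delta\rangle$$
*is odd if and only if the nonzero $k_i$ are distinct elements of $R$ whose removal leaves a decomposable set. In particular, $\gamma_{\Sigma R}\ne0$ in $\overline{\mathcal C}$ if $R$ is decomposable.*

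*Proof.* The number $\langle q_Iq_Jx^\delta\rangle$ is odd exactly when $I$ and $J$ are complementary in $[1,n]$. This is the orthogonality theorem [P-R, Theorem 5.23] modulo 2. It follows from $q_k^2\equiv0$ and $\langle q_1\cdots q_nx^\delta\rangle=1$ (see the proof of [P-R, Lemma 5.7]). Now apply Proposition 2.2. ∎

Since $h_k(x_1,\dots,x_n)=q_k$ for odd $d$, the Jacobi–Trudi formula gives, for every symmetric polynomial $y$,
$$\Big\langle y\prod_{i\le r}x_i^{a_i}\prod_{i>r}x_i^{n-i}\Big\rangle=\big\langle y\,\det(q_{a_i-n+j})_{1\le i,j\le r}\;x^\delta\big\rangle .\tag{2.1}$$

## 3. Weyl invariants and powers of the spinor class

Eliminating $x_1$, we may regard $z,x_2,\dots,x_\nu$ as independent variables. The polynomial $\gamma_k$ is $2^{\sigma(k)}z^k$ times a unit of $\mathbb Z_{(2)}$. Consider the $W$-stable ring
$$\mathcal D=\bigoplus_{k\ge0}\mathbb Z_{(2)}[\mathbf x]\,\gamma_k\ \subset\ \mathbb Z_{(2)}[z,\mathbf x].$$
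It maps to $\mathcal C$ by Proposition 2.2. Its elements vanishing at $z=0$ have divided powers $y^{[j]}=y^j/j!$ in $\mathcal D$. Modulo 2, the product $\gamma_a\gamma_b$ equals $\gamma_{a+b}$ if $a$ and $b$ have no binary digit 1 in common, and is zero otherwise.

Put $B=\mathbb Z_{(2)}[\mathbf x]^W$. This ring consists of the symmetric polynomials in the squares, with $x_L$ adjoined in the even case. Define
$$A(u)=\sum A_ku^k=2^{-l}\sum_{S\in\mathcal S}\exp\big(-2u\,x(S)\big),\qquad \varphi(u)=\sum\varphi_ku^k=\exp(2uz)A(u).$$
Up to normalization, $\varphi$ is the Chern character of the spinor bundle. We have
$$A(u)=\prod_{i\in L}\big(1-\tilde g(ux_i)\big)+\begin{cases}0,&d\text{ odd},\\ \prod_{i\in L}\tilde g(ux_i),&d\text{ even}.\end{cases}\tag{3.1}$$
So $\varphi_k=\sum_jA_j\gamma_{k-j}$ lies in $\mathcal D^W$. The leading coefficient in $z$ of an invariant is invariant, whence $\mathcal D^W=\bigoplus_kB\varphi_k$. The same basis serves for the invariants over $\mathbb Q$.

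Let $K=\mathbb F_2(\mathbf x)$. Put $K_0=K^2$ for odd $d$ and $K_0=K^2(x_L)$ for even $d$. Then $B/2B\subset K_0$.

**Lemma 3.1.** *Modulo 2, the elements $A_0,\dots,A_{2^l-1}$ are linearly independent over $K_0$, and $A_{2^l}$ is a square.*

*Proof.* Put $\omega_a=\sum_{i\in L}x_i^{2^a}dx_i/x_i$. From $dg(ux)=g(ux)(1+g(ux))\,dx/x$ and (3.1) we get
$$dA(u)=A(u)\sum_a\omega_au^{2^a},$$
in the even case modulo $dx_L$. Thus $dA_{2^a}$ is $\omega_a$ plus a combination of earlier $\omega_b$ (and $dx_L$).

The forms $\omega_0,\dots,\omega_{l-1}$, together with $dx_L/x_L$ in the even case, are linearly independent, because their determinant in the basis $dx_i/x_i$ is a sum of distinct monomials. Hence the square-free products of $A_1,A_2,A_4,\dots,A_{2^{l-1}}$ are linearly independent over $K_0$. The square-free products of the corresponding $\varphi_{2^a}$ are $B$-linear combinations of the $\varphi_k$ with $k<2^l$. Setting $z=0$ proves the first assertion.

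By (3.1), $A(u)$ is modulo 2 a sum of products of at most $l$ of the series $g(ux_i)$. An expression of $2^l$ as a sum of at most $l$ powers of 2 cannot involve 1. This proves the second assertion. ∎

Put $\theta_j=2^{\sigma(j)}\tau^j$.

**Proposition 3.2.**

(i) *Every invariant in $\mathbb Z_{(2)}[z,\mathbf x]$ of degree less than $2^l$ in $z$ belongs to $\mathcal D$.*

(ii) *We have $\theta_j\in\mathcal D$. Modulo 2 it involves only those $\gamma_k$ with $\sigma(k)\ge\sigma(j)$.*

(iii) *There are $b_k\in B$, homogeneous of degree $k$ and depending on $j$, such that*
$$\theta_j\equiv\varphi_{2^lj}+\sum_{k\ge2^l}b_k\varphi_{2^lj-k}\pmod{2\mathcal D}.$$

*Proof.* (i) Write the invariant as $\sum_{k<2^l}b_k\varphi_k$ with $b_k\in B\otimes\mathbb Q$. If some $b_k$ were not in $B$, we could clear denominators by a minimal power of 2, set $z=0$ and reduce modulo 2. This would contradict Lemma 3.1.

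(ii) By (i), the difference between $\theta_1=2\tau$ and a suitable unit multiple of $\varphi_{2^l}$ lies in $\bigoplus_{k<2^l}B\varphi_k$. So $\theta_1\in\mathcal D$. It vanishes at $z=0$, and $\theta_j$ is a unit multiple of $\theta_1^{[j]}$, so $\theta_j\in\mathcal D$. If $\sigma(k)<\sigma(j)$, the coefficient of $\gamma_k$ in $2^{\sigma(j)}\tau^j$ is even.

(iii) We work modulo 2. Setting $z=0$ in the expression for $\theta_1$ and using Lemma 3.1, we find
$$\theta_1=\varphi_{2^l}+A_{2^l}=\gamma_{2^l}+\eta,\qquad\eta=\sum_{0<k<2^l}A_k\gamma_{2^l-k}.$$
Hence $\theta_j=\sum_i\gamma_{2^l(j-i)}\eta^{[i]}$.

A nonzero product $\gamma_a\gamma_b$ with $a,b<2^l$ has degree less than $2^l$, and $\gamma_a^{[2]}=0$ unless $a$ is a power of 2. So $\eta^{[2]}$ has degree at most $2^l$ in $z$. Since $\eta^{[2i]}=(\eta^{[2]})^{[i]}$ and $\eta^{[2i+1]}=\eta\,\eta^{[2i]}$, the degree of $\eta^{[i]}$ in $z$ is at most $2^l(i-1)$ for $i\ge2$.

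For $j\ge1$, the terms with $i=0,1$ add up to $\sum_{k<2^l}A_k\gamma_{2^lj-k}$. Therefore $\theta_j-\varphi_{2^lj}$ has degree at most $2^l(j-1)$ in $z$. Expanding it in the basis $(\varphi_k)$ proves (iii). ∎

**Proposition 3.3.** *Let $J=2^\kappa-1$.*

(a) *If $d$ is odd and $\theta_J\neq0$ in $\overline{\mathcal C}$, then $i(d,m)\le m-\kappa$.*

(b) *If $\kappa\ge1$, $\theta_J=0$ in $\overline{\mathcal C}$ and $2^l(J+2^{\kappa-1})>\dim X_m$, then $i(d,m)\ge m-\kappa+1$.*

*Proof.* (a) Choose $\beta$ with $\langle\theta_Jx^\beta\rangle$ odd. By Lemma 1.1, the class $\tau^J\cdot2^{-l}\pi_*(x^\beta)$ is a rational zero-cycle of degree $\pm2^{m-\kappa}\langle\theta_Jx^\beta\rangle$.

(b) Represent a rational zero-cycle by an invariant polynomial. Since $\tau$ is invariant and monic in $z$, this polynomial is uniquely $\sum\tau^jy_j$, where the $y_j$ are invariants of degree less than $2^l$ in $z$. Apply Proposition 3.2(i) to their coefficients with respect to $x_2,\dots,x_m$. It shows that the $y_j$ map into $\mathcal C$. By Lemma 1.1 the degree of the cycle is
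$$\pm\sum_j2^{m-\sigma(j)}\langle\theta_jy_j\mu\rangle .$$
The terms with $\sigma(j)<\kappa$ are divisible by $2^{m-\kappa+1}$, and so is the term with $j=J$. Any other $j$ is at least $J+2^{\kappa-1}$, and then $\tau^j=0$. ∎

**Remark 3.4.** In particular, $i(d,m)\ge m-\kappa+1$ whenever $2^l(2^\kappa-1)>\dim X_m$ (compare [K-M]). We call this the *dimension bound*.

## 4. Main results in the stable range

**Theorem 4.1.** *If $2^l>2m(l+1)$, then $(*)$ holds for $d=2n+1$ and for $d=2n+2$.*

*Proof.* By Lemma 1.2 with $S=L$, the elements of $B$ of degree greater than $2m(l+1)$ vanish in $H$. So Proposition 3.2(iii) gives $\theta_j=\varphi_{2^lj}$ in $\overline{\mathcal C}$.

Put $\psi_S=x_S\prod_{i\in S}f(x_i^2)$. Proposition 2.2 and (3.1) give, in $\overline{\mathcal C}$,
$$\gamma=\sum_{S\subset[1,\nu]}\psi_S,\qquad \sum_k\varphi_k=\sum_{S\subset[1,m]}\psi_S+\begin{cases}0,&d\text{ odd},\\ \sum_{S\supset L}\psi_S,&d\text{ even}.\end{cases}\tag{4.1}$$
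Define $\kappa\ge0$ by $2^l(2^\kappa-1)\le N<2^l(2^{\kappa+1}-1)$. We must show that $i(d,m)=m-\kappa$.

*Lower bound.* By Lemma 1.2 every $\psi_S$ vanishes in degrees above $N$. Hence $\theta_{2^{\kappa+1}-1}=0$ in $\overline{\mathcal C}$. Also $N+2^l>\dim X_m$ by (1.2). Proposition 3.3(b), applied with $\kappa+1$, gives $i(d,m)\ge m-\kappa$.

*Upper bound.* We may take $d$ odd. By Proposition 3.3(a) it suffices to show that $\varphi_k\neq0$ in $\overline{\mathcal C}$ for $k=2^l(2^\kappa-1)$. This is clear for $\kappa=0$, so let $\kappa\ge1$.

Then $m\ge l$. Indeed, if $m<l$ and $l\ge7$, then $N\le l(2l-1)<2^l$. If $l\le6$, the hypothesis forces $l=4,5,6$ with $m\le1,2,4$ respectively, and again $N<2^l$.

Since $2^l\ge n$, Lemma 2.1 and Corollary 2.3 show that $\gamma_k\ne0$. So some $\psi_S$ has a nonzero component of degree $k$. Put $s=|S|$. If $s>m$, then
$$s(2n+1-2s)\le(m+1)(2l-1)<2m(l+1)<k,$$
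contrary to Lemma 1.2. So $s\le m$, and after permuting the variables we have $S\subset[1,m]$.

Choose a monomial $x^\beta$ whose pairing with this component is odd. The exponent $\beta_i$ is even exactly for $i\in S$. Therefore $x^\beta$ pairs to zero with every other $\psi_{S'}$, and (4.1) gives $\varphi_k\ne0$. ∎

**Corollary 4.2.** *Let $n\ge17$. Then $i(d,t-1)=t-2$ if $n$ is irregular, and $i(d,t-1)=t-1$ otherwise.*

*Proof.* Take $m=t-1$. If $n$ is regular, then $N<2^l$. If $n=2^e+b$ is irregular, then $b\le e-3$, $l=2e-1$ and $2^l\le N<2^{l+1}$. So $(*)$ gives the stated values, and it remains to check that we are in the stable range.

In both cases $l\ge8$ and $m\le2^{(l+1)/2}$. This suffices for $l\ge10$. For $l=8$ we have $m\le14$, and for $l=9$ we have $m\le24$. These also satisfy $2^l>2m(l+1)$. ∎

**Theorem 4.3.** *Let $M$ be the least power of 2 exceeding $N+1$, and put $l_0=\lceil\log_2(M-N)\rceil$. Suppose that $n$ is regular and $2^{l_0}>4nl_0$. Then $(*)$ holds for all $m$. Explicitly,*
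$$i(d,m)=\begin{cases}m,&m\le t-1,\\ t-1,&t\le m\le n-l_0,\\ t,&m>n-l_0 .\end{cases}$$
*The hypothesis fails for only $O(\log^2X)$ integers $n\le X$.*

*Proof.* By Totaro's theorem $M=2^{n-t+1}$. Since $M-2^l\le N$ exactly for $l\ge l_0$, the displayed values are those given by $(*)$. All $l\ge l_0-1$ lie in the stable range. For $l=l_0-1$ the exponent is already $t$, so by monotonicity it is $t$ for all smaller $l$.

If the hypothesis fails, $N$ is within $O(n\log n)$ of a power of 2. There are $O(\log X)$ relevant powers, and each accounts for $O(\log X)$ values of $n$. ∎

**Example 4.4.** Let $d=3951$ or $3952$. Then $n=1975$, $t=1955$ and $l_0=18$. The exponent is $\min(m,1954)$ for $m\le1957$, and $1955$ for $m\ge1958$. At $m=1958$ the dimension bound gives only $1954$.

## 5. The case of $n$ close to $2^e\sqrt2$

Outside the stable range the terms $b_k$ of Proposition 3.2 matter. We bypass them by constructing multiples of $\theta_J$. Until Theorem 5.4, $d$ is odd.

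For $V\subset L$, call a series $\xi\in\mathbb F_2[x_i^2:i\in V][[u]]$ *admissible for $V$* if
$$\xi(u)\prod_{i\in V}\big(1+g(ux_i)\big)$$
contains only powers $u^k$ with $\sigma(k)\le|V|$. A product of series admissible for disjoint sets is admissible for their union.

**Lemma 5.1.** *Let $M=2^{\kappa+l}$ and $J=2^\kappa-1$. If $\xi$ is admissible for $L$, the coefficient $Z$ of $u^{M-1}$ in $\xi(u)\varphi(u)$ is a multiple of $\theta_J$ in $\mathcal D/2\mathcal D$.*

*Proof.* Let $F^a$ be the $\mathbb F_2[\mathbf x]$-span of the $\gamma_k$ with $\sigma(k)\ge a$. Then $F^aF^b\subset F^{a+b}$, and $\theta_j\in F^{\sigma(j)}$. Since $\sigma(M-1-k)=\kappa+l-\sigma(k)$, admissibility gives $Z\in F^\kappa$.

The products $\theta_j\varphi_k$ with $k<2^l$ are unitriangular in the basis $(\varphi_k)$. So $Z=\sum_{j\le J}\theta_jZ_j$, where each $Z_j$ is a combination of $\varphi_0,\dots,\varphi_{2^l-1}$ whose coefficients are squares. By Lemma 3.1, a nonzero $Z_j$ remains nonzero at $z=0$.

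Assume $Z\ne0$. Among the $j$ with $Z_j\ne0$, consider those with least $\sigma(j)$, and take the largest of them. The coefficient of $\gamma_{2^lj}$ in $Z$ is then $Z_j|_{z=0}\neq0$. Hence $\sigma(j)\ge\kappa$, and only $j=J$ occurs. ∎

**Lemma 5.2.** *Let $V=I\sqcup I'$ with $I\neq\emptyset$, and put $w=2^{|I'|}$. There is a series admissible for $V$ which, when the variables indexed by $I'$ are set to zero, becomes*
$$u^{-1}\sum_{a\ge0}u^{2w2^a}\,h_{2^a-|I|}\big(x_i^{2w}:i\in I\big).$$
*For a single variable $x$, the series $1$ and $g(ux)^2/(ux^2)$ are admissible. The latter becomes $u$ at $x=0$.*

*Proof.* The assertions about one variable follow from
$$u^{-1}g(ux)^2\big(1+g(ux)\big)=x\,g(ux).\tag{5.1}$$

Let $\mathcal N$ be the set of the $w|I|$ distinct nonzero linear forms $x_i+x(S)$, where $i\in I$ and $S\subset I'$. Put
$$\xi=u^{-1}\sum_{a\ge0}u^{2^{a+1}}h_{2^a-w|I|}(y^2:y\in\mathcal N)=\sum_{y\in\mathcal N}\frac{g(uy)^2}{u\,y^2\prod_{y'\ne y}(y^2-y'^2)} .$$
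The second equality is Lagrange's interpolation formula. Since $g$ is additive, $\xi$ is a $K$-linear combination of the series $g(ux_i)^2/u$, $i\in V$. By (5.1) it is admissible. The first expression gives the stated specialization. ∎

The number $\sqrt2$ enters through the next lemma.

**Lemma 5.3.** *There is a constant $C_0$ with the following property. Let $e$ be large and $|n-2^e\sqrt2|\le2^{e/2}$. Then for every integer $\Delta$ with $C_0n\le\Delta\le n^2/4$, some decomposable subset of $[1,n]$ has sum $N-\Delta$.*

*Proof.* Put $n_0=n$ and $n_{i+1}=Q_i-n_i-1$, where $Q_i$ is the least power of 2 exceeding $n_i$. For $0\le j\le e$, let $i$ be the last index with $n_i\ge2^j$, and let $a_j$ be the largest odd multiple of $2^j$ in $[1,n_i]$.

Removing any family of the $a_j$ from $[1,n]$ leaves a decomposable set. This can be checked for each 2-adic valuation separately. In valuation $j$, use the decompositions of $[n_i+1,n]$ and of $[1,a_j-1]$.

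The recursion gives $n+\frac12\equiv\pm(n_{i+1}+\frac12)\pmod{Q_i}$. So $n$ is within $2^j$ of a multiple $kQ_i$. The integer $2^{2e+1}-k^2Q_i^2$ is a nonzero multiple of $Q_i^2/2$. Hence
$$a_j^2<Q_i^2=O\big(2^e(2^j+2^{e/2})\big),$$
and $\sum_ja_j\le C_0n$ for an absolute constant $C_0$.

Decide successively, for $j=0,\dots,e$, whether to remove $a_j$, so that the sum removed is congruent to $\Delta$ modulo $2^{e+1}$. The blocks $\{k,2^{e+1}-k\}$ with $2^e<k\le n$ are untouched, because $n_1\ge2^{e-1}$ and $a_e=2^e$. Their total exceeds $n^2/4$. Remove the required number of them. ∎

**Theorem 5.4.** *There is a constant $C$ such that the following holds for all large $e$ and both parities of $d$. Suppose that $N+1<4^e$ and $\lambda=(4^e-N)/n\le2e$. Then*
$$i(d,m)=\begin{cases}t-1,&\text{if }\ \lambda+C\log^2(\lambda+2)\le l\le2e-1,\\ t,&\text{if }\ l\le\lambda-2\ \text{ and }\ 2^l\le n .\end{cases}$$

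*Proof.* Put $M=4^e$. Here $n=2^e\sqrt2+O(e)$ is regular, and $t=n-2e+1$. The dimension bound and (1.2) give $i(d,m)\ge t-1$ for $l\le2e-1$, and $i(d,m)=t$ in the second case.

We may assume that the first range is nonempty. By (1.1), monotonicity and Proposition 3.3(a), it suffices to treat odd $d$ and to find one $l\le\lambda+C\log^2(\lambda+2)$ for which $\theta_J\ne0$ in $\overline{\mathcal C}$, where $J=2^{2e-l}-1$.

*Step 1: parameters.* For $r\ge3$, let $2^a$ be the least power of 2 with $2^a\ge16r$, and put $r'=\sigma(r)(a+2)=O(\log^2r)$. Take the least $r\ge3$ with
$$r\ge\lambda+r'+C_0+1 .$$
Put $l=r+r'$ and $n'=n-r'$. Then $l=\lambda+O(\log^2(\lambda+2))$, which determines $C$.

For one of the values $w=2^a,\,2^{a+1}$ there is an integer $p$ with
$$|n'-wp|\le w/3 .$$
Indeed, if a real number is at distance more than $1/3$ from $\mathbb Z$, its double is not. Fix such $w$ and $p$, and choose odd integers
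$$w/3<c_1<\dots<c_r<w/2 .$$

*Step 2: a multiple of $\theta_J$.* Divide $r$ of the indices in $L$ into $\sigma(r)$ groups $I_b$ whose sizes are powers of 2. Give each group $\log_2w$ auxiliary indices, and take the series of Lemma 5.2. For $\sigma(r)-1$ further indices take $g(ux)^2/(ux^2)$, and for the remaining ones take 1. The product $\xi$ is admissible for $L$.

Form the class $Z$ of Lemma 5.1, and set the $r'$ variables of $L$ outside the groups to zero. Renumber so that $\bigcup I_b=[1,r]$. We obtain, in the ring $\overline{\mathcal C}$ for $n'$, the component of degree $M-2wr$ of
$$\Psi=\gamma\cdot\prod_{i\le r}\big(1+g(x_i)\big)\cdot\prod_b\ \sum_{a\ge0}h_{2^a-|I_b|}\big(x_i^{2w}:i\in I_b\big).$$
It suffices to show that this component is nonzero.

*Step 3: a test class.* For $i\le r$ put $v_i=wp+c_i$ and
$$R_i=\{wj+c_i:1\le j<p\}\cup\{wj-c_i:1\le j\le p\}.$$
Then $v_i>n'$, and the integers of $[1,n']$ congruent to $\pm c_i$ modulo $w$ are $c_i$ and the elements of $R_i$. The elements of $R_i$ exceed $w/2$ and are odd. So a block containing one of them is a pair whose sum is divisible by $w$.

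We claim that there is a decomposable set $R_0\subset[1,n']$, avoiding all the residues $\pm c_i$, such that $R=R_0\cup R_1\cup\dots\cup R_r$ satisfies
$$\Sigma R+\sum_iv_i=M-wr.\tag{5.2}$$

For the odd part of $R_0$, take the blocks of odd numbers in the decomposition of $[1,n']$. Omit $\{1\}$ and the blocks meeting the residues $\pm c_i$. The omitted numbers outside the $R_i$ have sum at most $wr+1$.

Condition (5.2) now requires an even part whose sum falls short of the sum of all even numbers in $[1,n']$ by a certain amount $\Delta'$. This amount is even, since the odd part has even sum and $\Sigma R_i+v_i=wp(p+1)$. Moreover $\Delta'=O(rn)$, and for large $e$
$$\Delta'\ge\frac{n'(n'+1)}2-M+rn'\ge(r-r'-\lambda)n-rr'\ge C_0n .$$
Apply Lemma 5.3 to $\lfloor n'/2\rfloor$, $e-1$ and $\Delta'/2$, and double the resulting set. This proves the claim.

Put $T=[1,n']\smallsetminus R$ and $\beta_i=n'+w-v_i-i$. Then $\beta_i\ge w/6-r>0$. Define
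$$\Omega=q_T\prod_{i\le r}x_i^{\beta_i}\prod_{i>r}x_i^{n'-i}.$$
By (5.2) its degree is $n'^2-(M-2wr)$. So it remains to prove that $\langle\Psi\Omega\rangle$ is odd.

*Step 4: evaluation.* Expand the factors of $\Psi$ other than $\gamma$. In each term $x_i$ has exponent $2w\alpha_i+\varepsilon_i$, where $\varepsilon_i\in\{0,1,2,4,\dots\}$, $\alpha_i\ge0$, and $\sum_{i\in I_b}(\alpha_i+1)$ is a power of 2 for every $b$. By (2.1) and Corollary 2.3, we must count modulo 2 the triples $(\alpha,\varepsilon,\omega)$, with $\omega$ a permutation of $[1,r]$, for which the nonzero numbers among
$$k_i=2w\alpha_i+\varepsilon_i+w-v_i+\omega(i)-i$$
are distinct elements of $R$ whose removal leaves a decomposable set.

A block in $R$ meeting $R_j$, $j\ge1$, lies in $R_j$ and has one element of each residue $\pm c_j$. So each $R_j$ must lose an element of residue $-c_j$. There are $r$ such sets and $r$ numbers $k_i$. Hence $k_i\equiv-c_{\zeta(i)}\pmod w$ for some permutation $\zeta$.

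Let $\bar\varepsilon_i\in[0,w/2]$ be the residue of $\varepsilon_i$ modulo $w$. The integer
$$\bar\varepsilon_i+\omega(i)-i+c_{\zeta(i)}-c_i$$
is divisible by $w$ and has absolute value less than $w$, so it is zero. Summing over $i$ shows that all $\bar\varepsilon_i$ vanish. Then $\omega(i)+c_{\zeta(i)}=i+c_i$, and induction on $i$ gives $\omega=\zeta=\mathrm{id}$.

Thus $\varepsilon_i=w\varepsilon_i'$ with $\varepsilon'_i\in\{0,1,2,4,\dots\}$, and
$$k_i=w(2\alpha_i+\varepsilon_i'+1-p)-c_i .$$
Put $\chi(j)=1$ if $1\le j\le p$ and $R_i\smallsetminus\{wj-c_i\}$ is decomposable, and $\chi(j)=0$ otherwise. This does not depend on $i$, because $\{wj+c_i,\,wj'-c_i\}$ is a block exactly when $j+j'$ is a power of 2. Define
$$\Phi(X)=\sum_{\alpha,\varepsilon'}\chi(2\alpha+\varepsilon'+1-p)\,X^\alpha\in\mathbb F_2[X].$$

The count is a product over the groups. The factor for $I_b$ is the sum, over $a$, of the coefficients of $X^{2^a-|I_b|}$ in $\Phi^{|I_b|}=\Phi(X^{|I_b|})$. So every factor equals
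$$\sum_{a,\varepsilon'}\chi\big(2(2^a-1)+\varepsilon'+1-p\big)=\sum_a\chi(2^a-p),$$
where we used $f(X^2)(1+g(X))=f(X)$.

The last sum counts the decompositions of $R_i\cup\{v_i\}=\{wj\pm c_i:1\le j\le p\}$ according to the partner of $v_i$. This set is decomposable. Indeed, in the decomposition of $[1,p]$, a block $\{j,j'\}$ gives the two blocks $\{wj\pm c_i,\,wj'\mp c_i\}$, and a block $\{j\}$ gives $\{wj+c_i,\,wj-c_i\}$. Decompositions are unique, so the sum is 1. Hence $\langle\Psi\Omega\rangle$ is odd. ∎

**Corollary 5.5.** *There is a constant $l_1$ such that $i(d,n-l_1)=t-1$ for infinitely many $d$ for which $(*)$ would give $t$.*

*Proof.* For each large $e$ choose $n$ with $1<\lambda\le3$. Theorem 5.4 gives $t-1$ for a fixed $l=l_1$. Formula $(*)$ gives $t$ whenever $2^l\le n$. ∎

**Remark 5.6.** Consider any $n=2^e\sqrt2+O(e)$ excluded from Theorem 4.3. Theorem 4.1 covers $l\ge e+\log_2e+O(1)$. The dimension bound covers $l\le\min(\lambda-2,e)$. Together with Theorem 5.4, this leaves only $O(\log^2e)$ values of $l$.

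## 6. The case of $n$ just below $2^e$

Here Lemma 5.3 has no analogue, and binary digits give an obstruction.

**Theorem 6.1.** *Suppose that $n<2^e$ and $N+1\ge4^{e-1}$. If $3l\le e-4$, then $i(d,m)=t$.*

*Proof.* Put $Q=2^e$, $M=Q^2/2$, $\kappa=2e-1-l$ and $J=2^\kappa-1$. By Totaro's theorem $t=n-2e+2=m-\kappa+1$. The inequality required in Proposition 3.3(b) follows from (1.2). So it suffices to show that $\theta_J=0$ in $\overline{\mathcal C}$.

By Proposition 3.2(ii), $\theta_J=\sum y_k\gamma_k$ modulo 2, where $\sigma(k)\ge\kappa$ and $y_k\in\mathbb F_2[\mathbf x]$ has degree $M-2^l-k$. Write $k=k_1Q+k_0$ with $0\le k_0<Q$. Since $k_1<Q/2$, we have $\sigma(k_0)\ge e-l$.

Suppose that $\gamma_k\ne0$ in $\overline{\mathcal C}$. By Proposition 2.2, $k$ is the sum of a decomposable subset of $[1,Q-1]$. Each block of this subset contains an element of $[1,Q/2]$, so there are at most $Q/2$ blocks. Their sums are powers of 2 not exceeding $Q$, so there are at least $k_1+\sigma(k_0)$ of them. Hence $k<M-(e-l-1)Q$, and
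$$\deg y_k>(e-l-2)Q\ge2Q(l+1).$$
But $y_k$ involves at most $l+1$ variables, and $x_i^{2n+1}=0$ in $H$. Therefore $y_k=0$ in $\overline{\mathcal C}$. ∎

For $n=2^e-1$ and $1\le l\le(e-4)/3$, the dimension bound gives only $t-1$. So that bound, nearly sharp in Section 5, fails here for a number of exponents proportional to $\log d$. We do not know the exact value of $m$ at which $i(d,m)$ reaches $t$ in these dimensions.
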